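# Berry–Esseen and local limit theorems in conjugacy classes of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenison and Sharp proved a central limit theorem, with doubled variance, for displacement along a conjugacy class of a free group acting convex cocompactly on a CAT(−1) space. We determine the limit law for every infinite conjugacy class of every non-elementary hyperbolic group, for every finite generating set and every non-elementary action on a hyperbolic space. Under a condition that is automatic for proper or acylindrical actions and for loxodromic classes, we obtain the rate $O(\log n/\sqrt n)$. On CAT(−1) spaces we obtain the optimal rate $O(1/\sqrt n)$ and, for non-arithmetic actions, a local limit theorem.

## 1. Introduction

Let $\Gamma$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$. Write $|x|$ for word length, and $\Gamma_n$, $B_n$ for the sphere and ball of radius $n$. By [Co], $\#\Gamma_n\asymp e^{hn}$ for some $h>0$.

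Let $\Gamma$ act by isometries on a geodesic Gromov-hyperbolic space $(X,d)$, with two independent loxodromic elements. Neither the space nor the action is assumed proper. Fix $o\in X$ and put $F(x)=d(o,xo)$. We use the following result.

**Theorem** (Gekhtman–Taylor–Tiozzo [GTT, Theorem 1.1]). *There are $\lambda>0$ and $\sigma\ge0$ such that, for $x$ uniform in $\Gamma_n$, $(F(x)-\lambda n)/\sqrt n$ converges in law to $N(0,\sigma^2)$. Moreover, $\sigma=0$ if and only if $F-\lambda|\cdot|$ is bounded.*

**We assume throughout that $\sigma>0$.** Let $\mathfrak C$ be an infinite conjugacy class and put $\mathfrak C_n=\mathfrak C\cap\Gamma_n$.

### Previous results

- Kenison and Sharp [KS] proved convergence to $N(0,2\sigma^2)$ on $\mathfrak C_n$, without a rate, when $\Gamma$ is free, $S$ comes from a free basis, and the action is convex cocompact on a CAT(−1) space. To my knowledge this is still the best such theorem for a conjugacy class.
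- On whole spheres, the theorem of [GTT] has no rate. Cantrell [Ca] obtained the rate $O(n^{-1/2})$ for convex cocompact CAT(−1) actions, and a local limit theorem for such actions on pinched Hadamard surfaces. Cantrell and Sert [CS] obtained large deviation bounds for general actions, and the rate $O(\log n/\sqrt n)$ for strongly irreducible proximal linear representations.
- The growth of a conjugacy class is studied by Parkkonen and Paulin [PP] and by Baumgartner and Pollicott [BP]. In particular, the exponent $h/2$ below is known.

### New results

Call $\mathfrak C$ **escaping** if for every $M$ there is $r$ such that
$$\max_{a\in B_r}F(a^{-1}ya)>M\qquad\text{for all }y\in\mathfrak C.$$
Recall that a loxodromic element $f$ is *WPD* if for every $M$ there is $k$ such that only finitely many elements move both $o$ and $f^ko$ by at most $M$.

**Proposition 1.**

(a) *We have $\#\mathfrak C_n+\#\mathfrak C_{n+1}\asymp e^{hn/2}$ for large $n$.*

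(b) *The class $\mathfrak C$ is escaping if its elements are loxodromic, or if the action has a WPD element. In particular, for a metrically proper or acylindrical action every infinite class is escaping, including torsion classes.*

The space $X$ is *strongly hyperbolic* if, for some $\epsilon>0$, the function $e^{-\epsilon(z|z')_p}$ satisfies the triangle inequality for every $p$. Here $(\cdot|\cdot)_p$ is the Gromov product. CAT(−1) spaces are strongly hyperbolic [NS].

Put $\tau(f)=\lim F(f^k)/k$ and $\ell(f)=\lim|f^k|/k$. Call the action *non-arithmetic* if there are no reals $t\ne0$ and $\theta$ with $t\tau(f)-\theta\ell(f)\in\mathbb Z$ for all loxodromic $f$.

Let $\Phi$ be the standard normal distribution function. For $E\subset\Gamma_n$ put
$$\mathcal E_n(E)=\sup_{u\in\mathbb R}\Big|\#\{x\in E:F(x)\le\lambda n+u\sigma\sqrt{2n}\}-\Phi(u)\,\#E\Big|.$$

**Theorem A.** *Let $\mathfrak C$ be escaping.*

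1. *We have $\mathcal E_n(\mathfrak C_n)=O(e^{hn/2}\log n/\sqrt n)$.*
2. *If $X$ is strongly hyperbolic, then $\mathcal E_n(\mathfrak C_n)=O(e^{hn/2}/\sqrt n)$.*
3. *If in addition the action is non-arithmetic, then for each $\Delta>0$, uniformly in $u\in\mathbb R$,*
$$\#\{x\in\mathfrak C_n:u\le F(x)\le u+\Delta\}=\frac{\Delta\,\#\mathfrak C_n}{2\sigma\sqrt{\pi n}}\,e^{-(u-\lambda n)^2/(4\sigma^2n)}+o\Big(\frac{e^{hn/2}}{\sqrt n}\Big).$$

By Proposition 1, $(F(x)-\lambda|x|)/\sqrt{|x|}$ therefore converges to $N(0,2\sigma^2)$ at the stated rates for $x$ uniform in $\mathfrak C_n\cup\mathfrak C_{n+1}$ or in $\mathfrak C\cap B_n$. The same holds on $\mathfrak C_n$ along any sequence with $\#\mathfrak C_n\gg e^{hn/2}$. In the setting of [KS], this covers all nonempty $\mathfrak C_n$.

For an arbitrary class the central limit theorem can fail. The next result shows that elements of small displacement are the only obstruction.

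**Theorem B.** *Let $\mathfrak C$ be any infinite class. Let $\omega_n\to\infty$ with $\omega_n\le\lambda n/2$, and put $\mathfrak C_n^*=\{x\in\mathfrak C_n:F(x)>\omega_n\}$. Then $\mathcal E_n(\mathfrak C_n^*)=o(e^{hn/2})$.*

*If an element of $\mathfrak C$ fixes at most countably many points of $\partial X$ (for example, if it is parabolic), then also $\#(\mathfrak C_n\setminus\mathfrak C_n^*)=o(e^{hn/2})$.*

The method also sharpens [GTT] for hyperbolic groups and removes convex cocompactness from the rate in [Ca].

**Theorem C.** *The three statements of Theorem A hold with $\mathfrak C_n$, $e^{hn/2}$ and the variance $2\sigma^2$ replaced by $\Gamma_n$, $e^{hn}$ and $\sigma^2$.*

Section 7 shows that the rate in A(2) is optimal, that $e^{hn/2}$ cannot be replaced by $\#\mathfrak C_n$, and that the escaping hypothesis cannot be dropped. I do not know whether the logarithm in A(1) is necessary.

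**Sources of ideas.** The use of maximal components of automata comes from [CF] and [GTT]. Splitting displacement into independent pieces and a defect follows Mathieu and Sisto [MS]. Section 6 uses the Nagaev–Guivarc'h spectral method with Le Page's contraction argument [LP]. The singular term there resembles the one for matrix coefficients treated in [DKW].

## 2. Geometry and coding

Constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. Put $L=\max_SF$.

Gromov products are written $(\cdot|\cdot)$ in $X$ and $\langle\cdot|\cdot\rangle$ in $\Gamma$, with default base points $o$ and $1$. Choose $\delta$ so that $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$ holds in both $X$ and the Cayley graph. We use two elementary facts.

**(F1)** Given $x$, $m$ and $K$, at most $C_K$ elements $p\in\Gamma_m$ satisfy $\langle1|x\rangle_p\le K$, since any two are within $2K+2\delta$ of each other. Each such $p$ is within $K+2\delta$ of every geodesic $[1,x]$.

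**(F2)** For any $y$ and any integer $K\ge0$, the proportion of $w\in\Gamma_m$ with $\langle w|y\rangle>K$ is at most $Ce^{-hK}$. Indeed, a geodesic prefix $p$ of $w$ of length $K$ has $\langle1|y\rangle_p\le\delta$, so (F1) applies.

Fix $K_0$ for which the bound in (F2) is at most $1/4$.

### Folding a conjugacy class

A *coding graph* is a finite directed multigraph, with edges labelled by words of a common length $q\ge1$, such that:

- every path $\gamma$ spells a geodesic word, whose value in $\Gamma$ we denote by $\bar\gamma$;
- the map $\gamma\mapsto\bar\gamma$ is boundedly many-to-one.

It is *full* if its adjacency matrix is primitive with spectral radius $e^{qh}$. Reversing the edges and inverting the labels preserves fullness.

**Lemma 2.** *There are finitely many full graphs and $\eta>0$ with the following property. For large $n$, the set $\mathfrak C_n$ is the disjoint union of a set of size $O(e^{hn/2}/n)$ and of sets called cells.*

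*Each cell has a depth $j$ with $1\le j\le C\log n$. It is parametrized bijectively by all paths $\gamma$ of some length $N$ from a vertex $v$ to a vertex $v'$ of one of the graphs, through*
$$x=(\bar\gamma b)^{-1}y(\bar\gamma b).$$
*Here $y\in\mathfrak C$ and $b\in\Gamma$ depend only on the cell, and $|y|+|b|+|n-2qN|\le Cj$. The cells of depth $j$ have total size at most $Ce^{hn/2-\eta j}$.*

*Proof.* **Step 1: the two halves fellow-travel.** The four-point inequality gives
$$|x^k|+|x^2|\le\max\{|x^{k-1}|,|x^{k+1}|\}+|x|+2\delta.$$
Induction on $k$ yields $\ell(x)\ge|x^2|-|x|-2\delta$. Since $\ell$ is constant on $\mathfrak C$, we get $\langle x|x^{-1}\rangle\ge|x|/2-C$ for $x\in\mathfrak C$. Hence there is $R$ such that $|w'u'|\le R$ whenever $u'$ and $w'$ are a prefix and a suffix, of equal length at most $|x|/2$, of a geodesic word for $x\in\mathfrak C$.

**Step 2: an automaton.** The language of shortlex normal forms is regular [E] and closed under taking subwords. Write the normal form of $x$ as $usw$, where $|u|=|w|=m=\lfloor n/2\rfloor$ and $|s|\le1$.

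For each $s$, define a deterministic automaton that simultaneously reads $u$ from the left and $w$ from the right. After reading $u'$ and $w'$, it stores their images in the finite syntactic monoid of the language. It also stores $w'u'\in B_R$, and rejects if this element leaves $B_R$. It accepts when $u'sw'$ is a normal form and $w'u's\in\mathfrak C$. Both conditions depend only on the stored data.

Delete the states lying on no accepting run, reverse the edges, and label each edge by its letter of $w$. By Step 1, elements of $\mathfrak C_n$ with middle $s$ correspond bijectively to paths of length $m$ from an accepting state to the initial state. Such a path spells $w$, and $x=w^{-1}y_0w$, where $y_0=wus\in\mathfrak C\cap B_{R+1}$ is determined by the first vertex.

This is a coding graph. Indeed, the two words $u''$, $w''$ read along any path are normal forms. The elements $d,d'$ stored at its ends satisfy $d'=w''du''$. So the endpoints and the value of $w''$ determine the path.

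**Step 3: components.** There are $O(e^{hm})$ paths of length at most $m$, so every strongly connected component has spectral radius at most $e^h$. Call a component maximal if equality holds. No path joins two distinct maximal components, since that would produce $\gg me^{hm}$ paths. For some $\eta>0$, the number of paths of length $k$ avoiding the maximal components is $O(e^{(h-2\eta)k})$. We discard such paths of length $m$.

Let $q$ be a common multiple of the periods of the maximal components. Split each remaining path as $a\gamma b$. Here $a$ ends at the first vertex in a maximal component, and $\gamma$ is the longest following segment in that component with length divisible by $q$.

A cell consists of the paths with given $s,a,b$. Put $j=1+|a|+|b|$ and $y=\bar a^{-1}y_0\bar a$. Within a cell, $\gamma$ ranges over all paths with given length and endpoints in the $q$-step graph on one cyclic class of the component. That graph is full.

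There are $O(e^{(h-\eta)j})$ cells of depth $j$, each of size $O(e^{h(m-j)})$. Finally, discard those with $j>\eta^{-1}\log n$. ∎

### Proof of Proposition 1

(a) The upper bound follows from Lemma 2. For the lower bound, fix $y\in\mathfrak C$ with $|y|>4K_0+2\delta$, and let $m=\lceil n/2\rceil$. At least half of the $w\in\Gamma_m$ satisfy both $\langle w|y^{\pm1}\rangle\le K_0$. For these $w$ and $x=w^{-1}yw$, the four-point inequality for $1,y,w,yw$ gives
$$2(m+|y|-2K_0)\le\max\{|x|+|y|,\,2m\}+2\delta.$$
Thus $2m\le|x|\le2m+|y|$, and so $\langle1|x\rangle_{w^{-1}}\le|y|/2$. By (F1), $w\mapsto x$ is boundedly many-to-one.

Now delete letters from the end of $w$ one at a time. Each deletion changes $|x|$ by at most 2, so after boundedly many deletions $|x|\in\{n,n+1\}$. This produces $\gg e^{hm}$ distinct elements.

(b) Suppose $f$ is WPD. Then $F$ is unbounded on $\mathfrak C$, for otherwise all elements of the infinite set $\mathfrak C$ would move every orbit point by a bounded amount. Given $M$, take $k$ from the definition of WPD. For all but finitely many $y\in\mathfrak C$, either $a=1$ or $a=f^k$ gives $F(a^{-1}ya)>M$. Each remaining $y$ has a suitable $a$ by unboundedness.

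Suppose instead that $\mathfrak C$ is loxodromic, with translation length $\tau>0$. If $d(p,yp)\le M$, then
$$\tau|k-l|\le d(y^kp,y^lp)\le M|k-l|.$$
By the Morse lemma, any two such $\langle y\rangle$-orbits are within Hausdorff distance $D=D(M,\tau,\delta)$. So if $y$ moves every point of $B_ro$ by at most $M$, then $O(r)$ balls of radius $D$ cover $B_ro$, uniformly in $y$. This is impossible for large $r$, because $\Gamma$ contains a rank-two free subgroup whose orbit map is a quasi-isometric embedding. ∎

### Full graphs are large

For a vertex $v$ of a full graph, let $W_v\subset\Gamma$ be the set of values of paths starting at $v$. Then $\#(W_v\cap\Gamma_{qN})\gg e^{hqN}$. Part (b) below is a form of the thickness property used in [GTT].

**Lemma 3.**

(a) *There is $C_0$ such that for every $r$, some ball $pB_r$ with $p\in W_v$ lies in the $C_0$-neighbourhood of $W_v$.*

(b) *Every $f\in\Gamma$ equals $a\bar\gamma b$ for some path $\gamma$ and some $a,b$ of uniformly bounded length.*

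*Proof.* (a) Put $C_0=K_0+3\delta+q$, and suppose the claim fails for an integer $r\ge1$. For each $p\in W_v$ choose $p^*\in pB_r$ at distance more than $C_0$ from $W_v$. For $M\ge|p|$ put
$$O(p)=\{p^*w:\ w\in\Gamma_{M-|p|},\ \langle(p^*)^{-1}|w\rangle\le K_0\}\subset B_{M+r}.$$
By (F2), $\#O(p)\gg e^{h(M-|p|)}$. Each $x\in O(p)$ has $\langle1|x\rangle_{p^*}\le K_0$ and $\langle1|x\rangle_p\le K_0+r$. By (F1), the union $O_N$ of the sets $O(p)$ over $p\in W_v\cap\Gamma_{qN}$ has at least $c_re^{hM}$ elements.

Suppose $x\in O(p_1)\cap O(p_2)$ with $|p_2|\ge|p_1|+2r$. Then $\langle p_1^*|x\rangle$ and $\langle p_2|x\rangle$ are both at least $|p_1^*|-K_0$, so $\langle1|p_2\rangle_{p_1^*}\le K_0+\delta$. Applying (F1) to the path spelling $p_2$ puts $p_1^*$ within $C_0$ of $W_v$, a contradiction.

Hence the sets $O_N$ with $2r\mid N$ and $qN\le M$ are disjoint. For large $M$ this contradicts $\#B_{M+r}=O(e^{h(M+r)})$.

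(b) Fix an integer $k>2K_0+\delta$, and take $p$ from (a) with $r=|f|+k$. By (F2), some $a\in\Gamma_k$ has $\langle p^{-1}|a\rangle\le K_0$ and $\langle a^{-1}|f\rangle\le K_0$. Then $\langle a|af\rangle>K_0+\delta$, which forces $\langle p^{-1}|af\rangle\le K_0+\delta$.

Some path from $v$ has value within $C_0$ of $paf$. By (F1) it passes boundedly close to $p$. Take $\gamma$ to be its part after that point. ∎

## 3. Markov chain estimates

Fix a full graph, with right Perron eigenvector $\mathbf r$. Give each edge $u\to v$ the transition probability $e^{-qh}\mathbf r(v)/\mathbf r(u)$. Let $\pi$ be the stationary distribution, and let $P_v$, $P_\pi$ be the laws of the chain. Write $V_N$ for the vertex at time $N$, $g_N$ for the value of the first $N$ edges, and $z_N=g_No$. Then
$$P_v(g_N=x)\le C/\#\Gamma_{qN}.\tag{1}$$
The *bridge* $\mathbf P=P_v(\,\cdot\mid V_N=v')$ is uniform on paths of length $N$ from $v$ to $v'$, so it describes a uniform element of a cell. For large $N$ we have $\mathbf P\le CP_v$.

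Put $H_N(z)=d(z_N,z)-d(o,z)=F(g_N)-2(z_N|z)$.

**Lemma 4.** *There is $N_0$ with $E_vH_{N_0}(z)\ge\delta+1$ for all $v$ and all $z\in X$. For every sufficiently small $\alpha>0$, uniformly in $v$ and $z$,*
$$E_ve^{-\alpha H_N(z)}\le C\rho^N,\tag{2}$$
$$E_v\sup_Ne^{\alpha(z_N|z)}\le C.\tag{3}$$

*Proof.* Let $g,g'$ be independent and uniform in $\Gamma_m$, where $m=qN$. By (F2), $\langle g|g'\rangle\le K$ outside probability $Ce^{-hK}$. On this event $|g^{-1}g'|\in[2m-2K,2m]$, and $(g,g')\mapsto g^{-1}g'$ is at most $C_K$-to-one by (F1). The law of large numbers contained in [GTT] therefore gives $F(g^{-1}g')/m\to2\lambda$ in probability. Hence $(go|g'o)/m\to0$ in probability.

By (1), the same holds for two independent copies of the chain. So for each $\varepsilon>0$,
$$\sup_zP_v\big((z_N|z)\ge\varepsilon m\big)^2\le (P_v\otimes P_v)\big((z_N|z_N')\ge\varepsilon m-\delta\big)\to0.$$
Since $0\le(z_N|z)\le F(g_N)\le Lm$, we get $E_vH_N(z)=\lambda m+o(m)$ uniformly. This gives $N_0$.

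For small $\alpha$ we then have $E_ve^{-\alpha H_{N_0}(z)}\le1-\alpha+(\alpha LqN_0)^2<1$. Iterating with the Markov property proves (2).

For (3), suppose $e^{2\alpha\delta}\le2$. We use the usual chain inequality
$$e^{-\alpha(z_0|z_N)_z}\le2\sum_{i<N}e^{-\alpha(z_i|z_{i+1})_z}\qquad(N\ge1).$$
It follows by induction: split the chain at a link having at most half of the sum on each side, and apply hyperbolicity twice. Now $(z_0|z_N)_z=d(o,z)-(z_N|z)$ and $(z_i|z_{i+1})_z\ge d(z_i,z)-Lq$. Hence
$$\sup_Ne^{\alpha(z_N|z)}\le C\sum_{i\ge0}e^{-\alpha H_i(z)},$$
and (2) gives (3). ∎

For $y\in\mathfrak C$ define
$$U_i=d(z_i,yz_i)=F(g_i^{-1}yg_i),\qquad D_i=(z_i|yz_i),\qquad \kappa_i=\sup_{N\ge i}(o|z_N)_{z_i}.$$
By (3) and the Markov property, $E_ve^{\alpha\kappa_i}\le C$. Also $|U_i-2F(g_i)+2D_i|\le F(y)$. So in a cell of depth $j$,
$$F(x)=U_N+O(j)=2F(g_N)-2D_N+O(j).\tag{4}$$

We also have the implication
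$$N\ge i\ \text{ and }\ D_N\ge F(g_i)\quad\Longrightarrow\quad U_i\le3F(y)+2\kappa_i+4\delta.\tag{5}$$
Indeed, $(z_i|z_N)\ge F(g_i)-\kappa_i$ and $(yz_i|yz_N)\ge F(g_i)-\kappa_i-F(y)$. Hyperbolicity along $z_i,z_N,yz_N,yz_i$ then gives $D_i\ge F(g_i)-\kappa_i-F(y)-2\delta$.

The next lemma controls the cancellation $D_N$ at the middle of a conjugate.

**Lemma 5.** *If $\mathfrak C$ is escaping, then $P_v(D_N\ge r)\le Ce^{CF(y)-cr}$ for all $y\in\mathfrak C$, all $N$ and all $r\ge0$.*

*Proof.* We first show that, uniformly in $y\in\mathfrak C$ and for small $\alpha$,
$$E_ve^{-\alpha U_i}\le C\rho^i.\tag{6}$$

If $F(y)\ge2F(a)$, the four-point inequality for $o,yo,ao,yao$ gives
$$F(a^{-1}ya)-F(y)\ge\sum_\pm\big(d(ao,y^{\pm1}o)-d(o,y^{\pm1}o)\big)-2\delta.$$
Put $M_0=2LqN_0$, and apply this to $g_i^{-1}yg_i$. By Lemma 4, whenever $U_i\ge M_0$, the bounded increment $U_{i+N_0}-U_i$ has conditional mean at least 2. Set
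$$\Xi_k=\exp\big(-\alpha\max\{U_{kN_0},M_0\}\big).$$
For small $\alpha$, the conditional mean of $\Xi_{k+1}$ is at most $\rho\,\Xi_k$ when $U_{kN_0}\ge M_0$. Otherwise $\Xi_k$ has its largest possible value. So $\Xi$ is a supermartingale.

Let $M=2M_0+1$. Take $r$ from the definition of escaping for $M+2LC_0$, and take $p$ from Lemma 3(a). Applying the definition to $p^{-1}yp$, we find $g\in W_v$ with
$$F(g^{-1}yg)>M,\qquad |g|\le|p|+r+C_0.$$
The length bound is independent of $y$, and $U$ changes by at most $M_0$ in $N_0$ steps. So there are $l\ge1$ and $c>0$ such that, given any history up to time $kN_0$, with probability at least $c$ we have $U_{k'N_0}\ge M_0+1$ for some $k'\in[k,k+l]$.

If $U_{kN_0}<M_0$, optional stopping now bounds the conditional mean of $\Xi_{k+l}$ by $(1-c+ce^{-\alpha})\Xi_k$. If $U_{kN_0}\ge M_0$, that mean is at most $\rho\,\Xi_k$. Iterating proves (6).

Finally, suppose $D_N\ge r$, and let $i=\lfloor r/(Lq)\rfloor$. Since $D_N\le LqN$, we have $i\le N$, and (5) applies. By the Markov and Hölder inequalities,
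$$P_v(D_N\ge r)\le Ce^{\alpha F(y)}(E_ve^{\alpha\kappa_i})^{1/2}(E_ve^{-\alpha U_i})^{1/4}\le Ce^{\alpha F(y)}\rho^{i/4}.\qquad∎$$

## 4. A Berry–Esseen bound for almost additive sequences

**Proposition 6.** *Let $Y_1,Y_2,\dots$ be real random variables, each bounded. Suppose that whenever $n=n_1+\dots+n_k$ there is a coupling*
$$Y_n=Y^{(1)}+\dots+Y^{(k)}+R,\qquad Ee^{c|R|}\le C^k,$$
*in which the $Y^{(i)}$ are independent with the laws of $Y_{n_i}$, and $c,C$ are fixed. Then there are $\mu\in\mathbb R$ and $s\ge0$ with*
$$EY_n=\mu n+O(1),\qquad \sqrt{\operatorname{Var}Y_n}=s\sqrt n+O(1).$$
*If $s>0$, then $\sup_u|P(Y_n\le\mu n+us\sqrt n)-\Phi(u)|=O(\log n/\sqrt n)$.*

*Proof.* **Moments.** The sequence $EY_n$ is additive up to a bounded error, which gives $\mu$. Put $Z_n=Y_n-EY_n$ and $s_n=\|Z_n\|_2$. Since $E|R|=O(k)$, the $Z_n$ satisfy the same hypothesis.

We have $|s_{2n}-\sqrt2s_n|\le C$. Hence $s(n)=\lim_i s_{2^in}/\sqrt{2^in}$ exists, and $s_n=s(n)\sqrt n+O(1)$ uniformly. Splitting $2^in$ into $n$ equal parts and letting $i\to\infty$ shows that $s(n)=s(1)=:s$.

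Let $M_i=\max_{n\le2^i}\|Z_n\|_4$. Halving and expanding the fourth power gives $M_{i+1}\le2^{1/4}M_i+C2^{i/2}$. Thus $\|Z_n\|_4=O(\sqrt n)$.

**Characteristic functions.** For centred $Z$ put $\varepsilon_Z(t)=Ee^{itZ}-e^{-t^2EZ^2/2}$. Let $J(x)=e^{ix}-1-ix+x^2/2$, and let $\mathcal N$ be standard normal. Then
$$\varepsilon_Z(t)=EJ(tZ)-EJ(t\|Z\|_2\,\mathcal N).$$
Since $|J'(x)|\le x^2/2$, Hölder's inequality gives, for centred $Z$ and $Z'$,
$$|\varepsilon_Z(t)-\varepsilon_{Z'}(t)|\le C|t|^3\|Z-Z'\|_3\,(\|Z\|_3+\|Z'\|_3)^2.$$
Also, $|\varepsilon_Z|$ is subadditive over independent sums. Halving therefore gives
$$|\varepsilon_{Z_n}|\le|\varepsilon_{Z_{\lfloor n/2\rfloor}}|+|\varepsilon_{Z_{\lceil n/2\rceil}}|+C|t|^3n.$$
Writing $\varphi_n(t)=Ee^{itZ_n}$, we obtain
$$|\varphi_n(t)-e^{-s_n^2t^2/2}|\le C|t|^3n\log(2n).\tag{7}$$

Assume $s>0$, and choose $A$ with $e^{-s^2A/4}\le1/4$. When $mt^2\le3A$, the error in (7) for $\varphi_m$ is $mt^2\cdot o(1)$ as $m\to\infty$. So for large $m$,
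$$|\varphi_m(t)|\le e^{-cmt^2}\quad\text{if }mt^2\le3A,\tag{8}$$
and $|\varphi_m(t)|\le1/2$ if $A\le mt^2\le3A$.

The coupling also gives $|\varphi_m|\le|\varphi_{\lfloor m/2\rfloor}\varphi_{\lceil m/2\rceil}|+C|t|$. For sufficiently small $t_0$, induction on $m$ yields
$$|\varphi_m(t)|\le1/2\quad\text{if }|t|\le t_0\text{ and }mt^2\ge A.\tag{9}$$

**Smoothing.** Split $n$ into $k=\lceil\log_2n\rceil$ parts, each equal to $m$ or $m+1$, and write $Z_n=T+R$ accordingly. The independent sum $T$ has standard deviation $s_T=s\sqrt n+O(\sqrt k)$.

For $mt^2\le A$, telescoping the product with (7) and (8) gives
$$|Ee^{itT}-e^{-s_T^2t^2/2}|\le C|t|^3n\log n\;e^{-cnt^2}.$$
For $mt^2\ge A$ and $|t|\le t_0$, both terms on the left have modulus at most $2^{-k}\le1/n$, by (9) and the choice of $A$. Esseen's smoothing inequality [Fe, XVI.3] gives
$$\sup_u|P(T\le us_T)-\Phi(u)|\le C\int_{-t_0}^{t_0}\frac{|Ee^{itT}-e^{-s_T^2t^2/2}|}{|t|}\,dt+\frac C{t_0s_T}=O\Big(\frac{\log n}{\sqrt n}\Big).$$
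Finally, $|R|\le C\log n$ outside probability $1/n$. This shift, and the replacement of $s_T$ by $s\sqrt n$, cost $O(\log n/\sqrt n)$. ∎

**Proposition 7.** *For every full graph, $E_\pi F(g_N)\sim\lambda qN$ and $\operatorname{Var}_\pi F(g_N)\sim\sigma^2qN$. For every bridge,*
$$\sup_u\big|\mathbf P\big(F(g_N)\le\lambda qN+u\sigma\sqrt{qN}\big)-\Phi(u)\big|=O(\log N/\sqrt N).$$

*Proof.* We check the hypothesis of Proposition 6 for $Y_N=F(g_N)$ under $P_\pi$, building the path block by block.

For the $i$th block, take a stationary path $\gamma_i'$ independent of everything built so far. Run the true block $\gamma_i$ independently of $\gamma_i'$ until the two occupy the same vertex, and let it copy $\gamma_i'$ afterwards. By primitivity, the meeting time has uniformly exponential tails.

If $g$ is the value of the preceding blocks, then
$$F(g\bar\gamma_i)-F(g)-F(\bar\gamma_i')=\big[F(\bar\gamma_i)-F(\bar\gamma_i')\big]-2(g^{-1}o|\bar\gamma_io).$$
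The bracket has modulus at most $2Lq$ times the meeting time. By (3) and Cauchy–Schwarz, the modulus of the right side has a uniformly bounded exponential moment conditional on the past. Multiplying these bounds verifies the hypothesis.

By (1), $\mu=\lambda q$. To identify $s$, we compare tails. Inequality (1) bounds the law of $g_N$ by a constant times the uniform law on $\Gamma_{qN}$. Conversely, Lemma 3(b) gives, for all $t$,
$$\frac{\#\{f\in\Gamma_m:F(f)>t\}}{\#\Gamma_m}\le C\sum_{N:\,|qN-m|\le C}P_\pi\big(F(g_N)>t-C\big).$$
Passing to the limit, the masses that $N(0,\sigma^2)$ and $N(0,s^2/q)$ give to $(u,\infty)$ are comparable, uniformly in $u>0$. This forces $s^2=q\sigma^2$.

For a bridge, delete $\lceil C\log N\rceil$ edges at each end. By primitivity, the law of the remaining path is within $O(1/N)$ of the stationary law in total variation. The deletion changes $F$ by $O(\log N)$. ∎

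## 5. Proofs of Theorems A(1) and B

**Proof of A(1).** In every cell, $j$ and $F(y)$ are $O(\log n)$. By Lemma 5 and (4), $F(x)=2F(g_N)+O(\log n)$ outside probability $O(1/n)$.

By Proposition 7, the distribution function of $2F(g_N)$ is within $O(\log n/\sqrt n)$ of the normal one with mean $2\lambda qN$ and variance $4\sigma^2qN$. These equal $\lambda n+O(\log n)$ and $2\sigma^2n+O(\log n)$ respectively. Summing over the cells of Lemma 2 proves the claim. ∎

**Proof of B.** Cells of depth greater than $J$ contain $O(e^{hn/2-\eta J})$ elements. So it suffices to fix the graph and $v,v',y,b$, and let $N\to\infty$ with $n-2qN$ bounded.

By (2) with $z=o$, the moment bound on $\kappa_i$, and Borel–Cantelli, we have $P_v$-almost surely
$$\inf_{N\ge i}(z_i|z_N)=F(g_i)-\kappa_i\to\infty.$$
Thus $z_N$ converges to some $\xi\in\partial X$. Let $\Omega=\{y\xi\ne\xi\}$.

On $\Omega$ the sequence $D_N$ is bounded, so $F(x)-2F(g_N)$ is bounded along each path. Off $\Omega$ we have $D_N\to\infty$, so the conclusion of (5) holds for every $i$. By (4), $F(x)$ is then tight on $\Omega^c$. Hence $\{F(x)>\omega_n\}$ differs from $\Omega$ by an event whose probability tends to zero.

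For a cylinder event $E$, Proposition 7 applied to the rest of the path gives
$$P_v\big(E,\ V_N=v',\ 2F(g_N)\le\lambda n+u\sigma\sqrt{2n}\big)\to P_v(E)\,\pi(v')\,\Phi(u),$$
uniformly in $u\in\mathbb R\cup\{\infty\}$. By approximation this holds for every event $E$. Taking $E=\Omega$ and dividing by $P_v(V_N=v')\to\pi(v')$ proves the first assertion.

Letting $z$ tend to a boundary point in (3) shows that the law of $\xi$ has no atoms. If $y$ has countably many boundary fixed points, then $P_v(\Omega)=1$, which proves the second assertion. ∎

## 6. The optimal rate and the local limit theorem

Assume now that $X$ is strongly hyperbolic and $\mathfrak C$ is escaping. Define the cocycle
$$\beta(a,z)=d(o,az)-d(o,z)=F(a)-2(a^{-1}o|z).$$

### The function space

Fix a full graph with vertex set $V$. For $0<\alpha\le\epsilon$, let $\mathcal B$ be the Banach algebra of functions on $V\times\Gamma o$ with finite norm $\|\psi\|=\|\psi\|_\infty+[\psi]$, where
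$$[\psi]=\sup_{v,z,z'}e^{\alpha(z|z')}|\psi(v,z)-\psi(v,z')|.$$

Put $\varrho(z,z')=e^{-\epsilon(z|z')}$. Its triangle inequality gives
$$|\varrho(p,z)-\varrho(p,z')|\le\varrho(z,z'),\qquad|\varrho(z,yz)-\varrho(z',yz')|\le2e^{\epsilon F(y)}\varrho(z,z').$$
Let $y\in\Gamma$ and $K\ge1+F(y)$, and let $u(z)$ be either $(y^{-1}o|z)$ or $\min\{(z|yz),K\}$. Then $0\le u\le K$, so
$$|u(z)-u(z')|\le\min\{K,\ Ce^{2\epsilon K}\varrho(z,z')\},\qquad\text{whence}\qquad\|u\|\le CKe^{2\alpha K}.\tag{10}$$
In particular, $\beta(y,\cdot)\in\mathcal B$.

In a cell of depth $j$, with $z=g_Nbo$, we have exactly
$$\tfrac12F(x)=\tfrac12d(z,yz)=\beta(g_N,bo)+F(b)+\tfrac12\beta(y,z)-(z|yz).$$
Moreover $|(z|yz)-D_N|\le2F(b)$. By Lemma 5 we can fix $A$ so that, in every cell, $K=A\log n$ satisfies $K\ge1+F(y)$ and $\mathbf P((z|yz)>K)=O(1/n)$. Put
$$G(z)=F(b)+\tfrac12\beta(y,z)-\min\{(z|yz),K\},\qquad Y=\beta(g_N,bo)+G(g_Nbo).$$
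The constant $A$ does not depend on the exponent defining $\mathcal B$. We now fix that exponent $\alpha$ so small that Lemma 4 applies to all our graphs and their reverses, and $2\alpha A<1/4$. By (10) and Lemma 5,
$$\mathbf P(F(x)\ne2Y)=O(1/n),\qquad\|G\|\le Cn^{1/4},\qquad\mathbf E|G(g_Nbo)|\le Cj.\tag{11}$$

### A spectral gap

For an edge $e:u\to v$ with transition probability $p(e)$, let $\check p(e)=\pi(u)p(e)/\pi(v)$. These are the transition probabilities of the reversed full graph. Define
$$\mathcal L_t\psi(v,z)=\sum_{e:u\to v}\check p(e)\,e^{it\beta(\bar e,z)}\,\psi(u,\bar ez).$$
By (10), this is an entire family of bounded operators on $\mathcal B$.

We have the identity
$$(az|az')=(z|z')+\tfrac12\beta(a,z)+\tfrac12\beta(a,z'),$$
and $\beta(a,z)=d(a^{-1}o,z)-d(o,z)$. Apply Cauchy–Schwarz and (2) for the reversed graph. Summing over paths of length $N$ ending at a given vertex, we get
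$$\sum_\gamma\check p(\gamma)\,e^{-\alpha(\bar\gamma z|\bar\gamma z')}\le C\rho^Ne^{-\alpha(z|z')}.$$
Apply this bound to $\psi$ and to each term of the cocycle sum for $\beta(\bar\gamma,\cdot)$. For real $t$ it gives
$$[\mathcal L_t^N\psi]\le C\rho^N[\psi]+C|t|\,\|\psi\|_\infty.\tag{12}$$

Thus $\mathcal L_0^N\psi$ is exponentially close to a function of the vertex alone. On such functions $\mathcal L_0$ acts as a primitive stochastic matrix. So the range of $\mathcal L_0^{2N}\psi$ has diameter $O(\rho^N\|\psi\|)$. Since $\mathcal L_0$ is an averaging operator, there is a constant $\nu(\psi)$ with
$$\|\mathcal L_0^N\psi-\nu(\psi)\|\le C\rho^N\|\psi\|.\tag{13}$$

Analytic perturbation of a simple isolated eigenvalue [K] now gives, for $|t|\le t_0$,
$$\mathcal L_t^N=\Lambda(t)^N\Pi_t+Q_t^N,\qquad\|Q_t^N\|\le C\rho^N,\qquad\|Q_t^N-Q_0^N\|\le C|t|\rho^N,$$
with $\Lambda$, $\Pi$, $Q$ analytic and $\Lambda(0)=1$. Differentiate the logarithm of $E_\pi e^{itF(g_N)}=\sum_v\pi(v)\mathcal L_t^N1(v,o)$ twice at 0. Proposition 7 then yields
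$$\log\Lambda(t)=i\lambda qt-\sigma^2qt^2/2+O(t^3).$$
After shrinking $t_0$, we have $|\Lambda(t)|\le e^{-ct^2}$ for real $|t|\le t_0$.

### Proof of A(2)

Consider a cell with endpoints $v,v'$. Let $\chi$ be the indicator of the vertex $v$, and put $\psi_t=\chi e^{itG}$. For real $t$ we have $\|\psi_t\|\le1+C|t|n^{1/4}$, and
$$\phi(t):=\mathbf Ee^{itY}=\frac{\mathcal L_t^N\psi_t(v',bo)}{\mathcal L_0^N\chi(v',bo)}.\tag{14}$$
The denominator tends to $\pi(v)>0$. Decompose the numerator using
$$\mathcal L_t^N=\Lambda^N\mathcal L_0^N+\Lambda^N(\Pi_t-\Pi_0)+(Q_t^N-\Lambda^NQ_0^N).$$
By (11), the first term contributes $\Lambda^N\mathbf Ee^{itG(g_Nbo)}=\Lambda^N(1+O(j|t|))$. The other two have operator norms $O(|t||\Lambda|^N)$ and $O(|t|N\rho^N)$. So for real $|t|\le t_0$,
$$\big|\phi(t)-e^{i\lambda qNt-\sigma^2qNt^2/2}\big|\le C|t|\Big[\big(j+|t|n^{1/4}+nt^2\big)e^{-cnt^2}+n^2\rho^N\Big].\tag{15}$$

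Esseen's inequality gives normal approximation for $Y$ with error $O(j/\sqrt n)$. By (11) and $2qN=n+O(j)$, the distribution function of $F(x)$ on the cell is within $O(j/\sqrt n)$ of that of $N(\lambda n,2\sigma^2n)$. Since $\sum_jje^{-\eta j}<\infty$, summing over cells proves A(2). ∎

### The local limit theorem

**Lemma 8.** *If the action is non-arithmetic, then $\mathcal L_t$ has spectral radius less than 1 for every real $t\ne0$.*

*Proof.* By (12) the spectral radius is at most 1. Suppose it equals 1.

**An eigenfunction.** Boundary points of the spectrum are approximate eigenvalues. So there are $\theta\in\mathbb R$ and $\psi_k$ with $\|\psi_k\|=1$ and $\|(\mathcal L_t-e^{i\theta})\psi_k\|\to0$. By (12), $\liminf\|\psi_k\|_\infty>0$. By (13), for fixed $N$ and $v$,
$$\|\psi_k\|_\infty\le\big\|\mathcal L_0^N|\psi_k|\big\|_\infty+o(1)\le\mathcal L_0^N|\psi_k|(v,o)+C\rho^N+o(1).$$
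The first term on the right involves finitely many values of $\psi_k$. Since $V\times\Gamma o$ is countable, a subsequence therefore converges pointwise to a nonzero $\psi\in\mathcal B$ with $\mathcal L_t\psi=e^{i\theta}\psi$.

Normalize so that $\|\psi\|_\infty=1$, and put $u=1-|\psi|\ge0$. Since $|\psi|\le\mathcal L_0^N|\psi|\to\nu(|\psi|)$, we have $\nu(u)=0$. Hence $E_\pi u(V_0,z_N)\to0$.

**Loops.** Let $\gamma$ be a loop of length $l$ at $v$ with loxodromic value $f$, so that $\ell(f)=ql$. Conditioning on the initial segment $\gamma^k$ gives $E_vu(v,f^kz_N)\to0$ as $N\to\infty$. Also
$$(f^kz_N|f^ko)=F(f^k)-(f^{-k}o|z_N).$$
By (3) and $[u]<\infty$, it follows that $u(v,f^ko)\le Ce^{-\alpha F(f^k)}\to0$.

Since $(f^ko|f^{k'}o)\to\infty$ as $k,k'\to\infty$, every function in $\mathcal B$ converges along $(v,f^ko)$. So $\psi(v,f^ko)$ has a limit of modulus 1, and $\beta(f,f^ko)=F(f^{k+1})-F(f^k)\to\tau(f)$.

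The number $e^{il\theta}\psi(v,f^ko)=\mathcal L_t^l\psi(v,f^ko)$ is a convex combination of points of the closed unit disc. One of them, with fixed positive weight, is $e^{it\beta(f,f^ko)}\psi(v,f^{k+1}o)$. Letting $k\to\infty$ and using strict convexity gives
$$t\tau(f)-\theta\ell(f)/q\in2\pi\mathbb Z.\tag{16}$$

**All loxodromic elements.** Let $f$ be loxodromic and shortest in its conjugacy class. Every geodesic $[1,f^J]$ passes within a uniform distance of each $f^i$, $0\le i\le J$. For long $f$, this holds because powers of a shortest word for $f$ are local geodesics [BH, III.H.1.13]. For the finitely many short $f$, it follows from the Morse lemma.

Write $f^J=a\bar\gamma b$ as in Lemma 3(b). Then $\gamma$ has prefixes $\gamma_i$ with $a\bar\gamma_i=f^ic_i$, where the $|c_i|$ are bounded independently of $f$ and $J$. Choose $J$ larger than the number of possible pairs consisting of $c_i$ and the last vertex of $\gamma_i$. Two such pairs coincide, so some loop has value conjugate to $f^{\pm k}$ with $1\le k\le J$.

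By (16), $J!\,(t\tau(f)-\theta\ell(f)/q)\in2\pi\mathbb Z$. Since $J$ is independent of $f$, this contradicts non-arithmeticity. ∎

**Proof of A(3).** By the proof of A(2), an interval of length $\Delta$ has probability $O(j/\sqrt n)$ in a cell of depth $j$. So by Lemma 2 it suffices to treat cells of bounded depth.

Fix $T>t_0$. By Lemma 8 and compactness, $\|\mathcal L_t^N\|$ decays exponentially, uniformly for $t_0\le|t|\le T$. Together with (14) and (15), this gives
$$\int_{-T}^T\big|\phi(t)-e^{i\lambda qNt-\sigma^2qNt^2/2}\big|\,dt=O(1/n).$$
Let $w$ be a continuous integrable function with compactly supported Fourier transform. By Fourier inversion, $\mathbf Ew(2Y-u)$ is within $O(1/n)$ of its value under the corresponding normal law. Hence, uniformly in $u$,
$$\mathbf Ew(2Y-u)=\frac{e^{-(u-\lambda n)^2/(4\sigma^2n)}}{2\sigma\sqrt{\pi n}}\int w+o(n^{-1/2}).$$
The indicator of $[0,\Delta]$ lies between two such functions whose integrals are arbitrarily close (the Beurling–Selberg functions). Together with (11), this proves A(3). ∎

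## 7. Spheres and sharpness

**Proof of Theorem C.** Apply Step 3 of Lemma 2 to the trimmed shortlex automaton, which is a coding graph. Up to $O(e^{hn}/n)$ elements, this divides $\Gamma_n$ into cells $x=a\bar\gamma b$ of depth $j=O(\log n)$, with $n=qN+O(j)$. The cells of depth $j$ have total size $O(e^{hn-\eta j})$.

Since $F(x)=F(g_N)+O(j)$, Proposition 7 gives the first statement. For the other two, write
$$F(x)=\beta(g_N,bo)+G(g_Nbo),\qquad G=F(b)+\beta(a,\cdot).$$
Then $|G|\le Cj$, and $\|G\|\le Cn^{1/4}$ for small $\alpha$ by (10). These bounds are all that Section 6 requires of $G$, so its arguments apply with $Y=F(x)$. ∎

**The rate in A(2) is optimal.** Suppose $F$ is integer-valued, as for a free group acting on its Cayley tree with unequal integer edge lengths. Half of $\mathfrak C_n$ has displacement in an interval of length $O(\sqrt n)$. So the distribution function has a jump of size $\gg n^{-1/2}$.

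**The factor $e^{hn/2}$ cannot be replaced by $\#\mathfrak C_n$.** Let $\Gamma=\mathbb F(a,b,c)\times\langle s\mid s^2\rangle$, where $\mathbb F$ denotes a free group, and let $S=\{a,b,c,cs,s\}^{\pm1}$. Let $\Gamma$ act through the first factor on its Cayley tree, giving $a,b,c$ the lengths $1,1,2$. Then $\lambda=4/3$ and $\sigma>0$.

For $w$ in the first factor, $|ws|$ equals the reduced length of $w$ if $w$ involves $c$, and is one larger otherwise. Let $\mathfrak C$ be the class of $as$. For even $n\ge2$, the set $\mathfrak C_n$ is nonempty and consists only of conjugates by $\mathbb F(a,b)$. On it, $F=n-1$. So the statement of [KS], taken along all nonempty $\mathfrak C_n$, is false for general hyperbolic groups, even for proper cocompact actions on trees.

**Both parts in Theorem B can have positive proportion.** Let $\Gamma=\mathbb F(a,b,c)$ with its free basis, and let $X$ be the Cayley tree of $\mathbb F(a,b)$. Let $a$ and $b$ act as usual. Let $c$ fix the two branches at $o$ in the directions $a^{\pm1}$ pointwise and exchange the other two. Then $\sigma>0$, because $F(c^k)=0$ for all $k$.

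Take $\mathfrak C$ to be the class of $c$. We have $F(w^{-1}cw)=0$ if $wo$ lies in the $a$-branch, and $F(w^{-1}cw)=2F(w)$ if it lies in the $b$-branch. By (3), for a large fixed $k$, at least half of the reduced words of any given length that begin with $a^k$ send $o$ into the $a$-branch. The same holds for $b$.

So for large odd $n$, a proportion of $\mathfrak C_n$ bounded away from zero has displacement zero. Another such proportion has displacement of order $n$, and by Theorem B it is asymptotically normal with variance $2\sigma^2n$.
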